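# Twisted endoscopic data and components of centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Waldspurger's theorems on twisted endoscopic data: the classification by points of an alcove when the group is simply connected, and the passage from equivalence almost everywhere to global equivalence when it is simply connected or absolutely almost simple. The second proof does not use the first, and it needs no unitarity hypothesis.

## Introduction

Let $k$ be a number field or a local field of characteristic zero, $G$ a semisimple group over $k$, and $\tilde G$ a twisted space under $G$. Waldspurger [W] proved two results on the endoscopic data of $\tilde G$.

- If $G$ is simply connected, the classes of $s$-unitary data are parametrized by a set $Endo$ of classes of pairs, each formed of a Galois action on an alcove and a fixed point in its closure. All elliptic data are $s$-unitary, and they are recognized by counting orbits ([W], §12).
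- If $k$ is a number field and $G$ is simply connected or absolutely almost simple, two $s$-unitary data which are equivalent at almost all places are equivalent ([W], §§13–14).

In the untwisted case, the second result and the description of elliptic data for absolutely almost simple groups are due to Lemaire and Waldspurger [LW], who used a construction of Langlands [L]. We know of no proofs other than those of [LW] and [W].

We prove the first result in Section 7. In [W], the construction of the data, injectivity and surjectivity each require their own computation. Here all three follow from one proposition (Section 6), which determines the elements of the whole $L$-group that carry one semisimple element to another. Its proof rests on one observation: the alcove singles out a Borel subgroup in each of the connected centralizers concerned, and respecting these Borel subgroups is the same as preserving the alcove.

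We prove the second result in Section 9. The proof in [W] uses the classification, three reductions, the theorem of [LW], and a further argument for almost simple groups. We argue directly. Two data with the same semisimple element differ by a cocycle in a finite group of components. This group is abelian, so inner automorphisms act trivially on it. After Shapiro's lemma, the Galois group therefore acts through a group of order dividing $6$, and Chebotarev's theorem finishes the proof. This removes the unitarity hypothesis, as the introduction of [W] predicted could be done.

Several ideas come from elsewhere. Without the Galois action, the proposition of Section 6 is classical in substance; see Reeder [R], who extends Cartan's method to outer automorphisms of finite order. Normalizing representatives by a Borel pair is a usual device, found in [LW] and [W]. Ngô [N] describes ordinary endoscopic data by homomorphisms into a group of components. The cohomological argument with cyclic Sylow subgroups is also classical; cf. [Sa]. No lemma or theorem of [W] or [LW] is used.

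## 1. Notation

We write $\Gamma_k$ and $W_k$ for the absolute Galois group and the Weil group of $k$. A continuous homomorphism from $W_k$ to a finite group factors through a finite quotient $\mathrm{Gal}(k'/k)$. We therefore identify continuous cocycles of $W_k$ and of $\Gamma_k$ with values in a finite group.

Let $\hat G$ be a connected semisimple complex group with a pinning. Let $\hat T$ be its torus, $\Delta$ its set of simple roots and $W$ the Weyl group. We are given a continuous action $\sigma\mapsto\sigma_G$ of $\Gamma_k$ and an automorphism $\theta$ commuting with it, both preserving the pinning. Put ${}^LG=\hat G\rtimes W_k$. Computations take place in ${}^LG\rtimes\langle\theta\rangle$.

Let $J$ be the set of $\theta$-orbits of almost simple factors of $\hat G$. The group $\Gamma_k$ acts on $J$. We write $H^0$ and $Z(H)$ for the identity component and the centre of an algebraic group $H$.

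## 2. Endoscopic pre-data

We use the terminology of [W], §3. For a semisimple element $\tilde s\in\hat G\theta$, put $\hat G'=Z_{\hat G}(\tilde s)^0$. A *pre-datum* is a pair $(\mathcal G',\tilde s)$, where $\mathcal G'$ is a subgroup of ${}^LG$ such that:

- $\mathcal G'\cap\hat G=\hat G'$;
- the projection $\mathcal G'\to W_k$ has a continuous homomorphic section;
- $\mathcal G'$ commutes with $\tilde s$ modulo $Z(\hat G)$.

Two pre-data are *equivalent* if some $g\in\hat G$ satisfies $g\mathcal G'_1g^{-1}=\mathcal G'_2$ and $g\tilde s_1g^{-1}\in Z(\hat G)\tilde s_2$. Over a number field, one localizes at a place $v$ by pulling $\mathcal G'$ back along $W_{k_v}\to W_k$.

Conjugation by $\mathcal G'$ defines a Galois action on $Z(\hat G')$. The pre-datum is *elliptic* if $Z(\hat G')^{\Gamma_k}$ is finite. Equivalently, $\mathcal G'$ fixes no nonzero vector of $\mathrm{Lie}(\hat G')$.

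An endoscopic datum $(G',\mathcal G',\tilde s)$ has an underlying pre-datum, and equivalence and ellipticity of data are defined by the conditions above. When $G$ is simply connected, $\hat G$ is adjoint and the two notions coincide. So it suffices to study pre-data.

## 3. Reminders

*From here to the end of Section 7, $\hat G$ is adjoint.*

Put $X=X_*(\hat T)$ and identify $\mathrm{Lie}(\hat T)$ with $X\otimes\mathbb C$. The map $\varepsilon(z)=\exp(2\pi iz)$ sends this space onto $\hat T$, with kernel $X$. As $\theta$ permutes the basis $(\check\varpi_\alpha)_{\alpha\in\Delta}$ of $X$ dual to $\Delta$, the group $\hat T^\theta$ is a torus. Put
$$\mathbf A=X^\theta\otimes\mathbb R,\qquad \tilde s_x=\varepsilon(x)\theta,\qquad \hat G_x=Z_{\hat G}(\tilde s_x)^0\qquad(x\in\mathbf A\otimes\mathbb C).$$

Let $\Sigma_{res}$ be the set of restrictions to $\hat T^\theta$ of the roots of $\hat G$. For $\beta\in\Sigma_{res}$, let $e(\beta)$ be the size of the $\theta$-orbit of a root restricting to $\beta$. Put
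$$\Lambda(\beta)=\tfrac1{e(\beta)}\mathbb Z\ \text{ if }\beta/2\notin\Sigma_{res},\qquad \Lambda(\beta)=\tfrac1{e(\beta)}\left(\tfrac12+\mathbb Z\right)\ \text{ if }\beta/2\in\Sigma_{res}.$$

We use the following standard facts; see [St], §§7–8 and [KS], 1.1 and 1.3.

(1) Every semisimple element of $\hat G\theta$ is $\hat G$-conjugate to some $\tilde s_x$ with $x\in\mathbf A\otimes\mathbb C$.

(2) The normalizer $N$ of $\hat T^\theta$ in $\hat G$ satisfies $N/\hat T=W^\theta$. The group $W^\theta$ acts faithfully on $\mathbf A$, and each of its elements has a $\theta$-fixed representative in $N$.

(3) The group $\hat G_x$ is reductive, with maximal torus $\hat T^\theta$ and set of roots $\Sigma(x)=\{\beta\in\Sigma_{res}:\beta(x)\in\Lambda(\beta)\}$.

As in [W], the existence of sections comes from [L], Lemma 4:

(4) Let a finite group $\mathrm{Gal}(k'/k)$ act algebraically on a complex torus. Every $2$-cocycle of this group in the torus becomes, on $W_k$, the coboundary of a continuous cochain.

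## 4. Elliptic pre-data are $s$-unitary

A pre-datum is *$s$-unitary* if it is equivalent to one with $\tilde s=s\theta$, where $s\in\hat T^\theta$ and $|\beta(s)|=1$ for all $\beta\in\Sigma_{res}$. This condition says that $\tilde s=\tilde s_x$ with $x\in\mathbf A$.

**Lemma.** *An elliptic pre-datum is $s$-unitary.*

*Proof.* By 3(1), we may assume that $\tilde s=\tilde s_{x+iy}$ with $x,y\in\mathbf A$. On $\mathrm{Lie}(\hat G)$ we have
$$\mathrm{Ad}(\tilde s)=\mathrm{Ad}(\tilde s_x)\exp(-2\pi\,\mathrm{ad}\,y).$$
The operators $\mathrm{Ad}(\tilde s_x)$ and $\mathrm{ad}\,y$ commute and are diagonalizable. The first has eigenvalues of modulus $1$, and the second has real eigenvalues. So $\mathrm{ad}\,y$ acts by $-\log|\lambda|/2\pi$ on the $\lambda$-eigenspace of $\mathrm{Ad}(\tilde s)$.

The group $\mathcal G'$ preserves these eigenspaces. It therefore commutes with $\mathrm{ad}\,y$, and so fixes $y\in\mathrm{Lie}(\hat G')$. Ellipticity gives $y=0$. $\square$

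## 5. The apartment and the set $Endo$

The *walls* of $\mathbf A$ are the hyperplanes $\beta=\lambda$, for $\beta\in\Sigma_{res}$ and $\lambda\in\Lambda(\beta)$. The *alcoves* are the components of their complement. Let $C$ be the alcove in the dominant chamber whose closure contains $0$. Let $p$ be the projector of $X\otimes\mathbb C$ given by averaging over $\langle\theta\rangle$. Put
$$R=p(X),\qquad W^{aff}=R\rtimes W^\theta,\qquad \Omega=\{\nu\in W^{aff}:\nu(C)=C\}.$$

These are the objects $\mathbf A^{nr}$, $C^{nr}$, $R$, $W^{aff}$, $\Omega^{nr}$ of [W], §6. There they come from an apartment of a quasi-split group over a $p$-adic field $F$. That group has the root datum of $\hat G$ and splits over a tame, totally ramified cyclic extension whose Galois group acts through $\langle\theta\rangle$. The walls are given there by the same formula, so only the translations need comparing. The maximal torus is $\prod_O\mathrm{Res}_{F_O/F}\mathbb G_m$, where $O$ runs over the $\theta$-orbits in $\Delta$ and $F_O/F$ is totally ramified of degree $|O|$. The valuations of its $F$-points form the lattice spanned by the vectors $|O|^{-1}\sum_{\alpha\in O}\check\varpi_\alpha$, which is $p(X)$.

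We use two general properties of apartments; see [T], §1. First, $W^{aff}$ permutes the alcoves transitively. Second, $\mathbf A=\prod_{j\in J}\mathbf A_j$, and $\bar C$ is a product of simplices $\bar C_j\subset\mathbf A_j$. In particular $\Omega$ is finite.

Let $(\lambda_b)_{b\in\Delta_{a,j}}$ be the barycentric coordinates of $\bar C_j$, viewed as functions on $\mathbf A$. They are positive multiples of the simple affine roots. Put $\Delta_a=\bigsqcup_j\Delta_{a,j}$ and, for $x\in\bar C$,
$$S(x)=\{b\in\Delta_a:\lambda_b(x)=0\}.$$

Each $\sigma_G$ preserves $R$ and $C$ and normalizes $W^\theta$, so $\Gamma_k$ acts on $\Omega$ by conjugation. For a map $\omega_\star:\Gamma_k\to\Omega$, put $\sigma_\star=\omega_\star(\sigma)\sigma_G$. Then $\sigma\mapsto\sigma_\star$ is an action on $\mathbf A$ exactly when $\omega_\star$ is a cocycle.

Let $\underline{Endo}$ be the set of pairs $(\omega_\star,x)$, where $\omega_\star$ is a continuous cocycle and $x\in\bar C$ is fixed by every $\sigma_\star$. Two pairs are *equivalent* if some $\omega\in\Omega$ satisfies $\omega(x_1)=x_2$ and $\omega\sigma_{\star,1}\omega^{-1}=\sigma_{\star,2}$ for all $\sigma$. Let $Endo$ be the set of classes.

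The map $\sigma_\star$ preserves $C$ and permutes the factors $\mathbf A_j$ as $\sigma_G$ does. It therefore permutes the $\lambda_b$, and it preserves $S(x)$. The pair is *elliptic* if $\Gamma_k$ has as many orbits in $\Delta_a-S(x)$ as in $J$. Let $Endo_{ell}$ be the set of elliptic classes.

## 6. Transporters

For $x,y\in\mathbf A$, put $\mathcal T(x,y)=\{\gamma\in{}^LG:\gamma\tilde s_x\gamma^{-1}=\tilde s_y\}$. We first show:

(1) Let $u\in W^\theta$ and $w\in W_k$. There is a representative $g\in N$ of $u$ with $(g,w)\in\mathcal T(x,y)$ if and only if $y-uw_G(x)\in R$. These representatives then form one coset of $\hat T^\theta$.

Write $g=tn$, with $t\in\hat T$ and $n$ a $\theta$-fixed representative of $u$, and put $z=y-uw_G(x)$. The condition on $g$ reads $t\theta(t)^{-1}=\varepsilon(z)$, which determines $t$ modulo $\hat T^\theta$. It has a solution exactly when $z$ lies in $X+(1-\theta)(X\otimes\mathbb C)=X+\ker p$. Since $z=p(z)$, this means $z\in R$. This proves (1).

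**Proposition.** *For $x,y\in\bar C$ there are bijections*
$$\varphi:\ \hat G_y\backslash\mathcal T(x,y)\longrightarrow\{(\omega,w)\in\Omega\rtimes W_k:\ \omega w_G(x)=y\}$$
*compatible with the projections to $W_k$. They satisfy $\varphi(\gamma'\gamma)=\varphi(\gamma')\varphi(\gamma)$ for $\gamma\in\mathcal T(x,y)$ and $\gamma'\in\mathcal T(y,z)$.*

*Proof.* Let $D$ be an alcove whose closure contains $x$. By 3(3), the walls through $x$ are the hyperplanes $x+\ker\beta$ with $\beta\in\Sigma(x)$. Hence each root of $\hat G_x$ has a constant sign on $D-x$. The positive ones define a Borel subgroup $B(x,D)$ of $\hat G_x$ containing $\hat T^\theta$.

For fixed $x$, this subgroup determines $D$. Indeed, it tells on which side of each wall through $x$ the alcove lies, and for any other wall $D$ lies on the same side as $x$.

Call $\gamma\in\mathcal T(x,y)$ *adapted* if it conjugates $(B(x,C),\hat T^\theta)$ to $(B(y,C),\hat T^\theta)$. The Borel pairs of $\hat G_y$ are conjugate, and the stabilizer of a pair is its torus. Therefore:

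(2) In each coset $\hat G_y\gamma\subset\mathcal T(x,y)$, the adapted elements form exactly one coset of $\hat T^\theta$.

Adapted elements lie in $N\rtimes W_k$. Let $\gamma=(g,w)$ be any element of $\mathcal T(x,y)\cap(N\rtimes W_k)$. Let $\nu$ be the affine transformation of $\mathbf A$ whose linear part is the image of $g$ in $W^\theta$ and which sends $w_G(x)$ to $y$. By (1), the map $\gamma\mapsto(\nu,w)$ gives a bijection
$$\hat T^\theta\backslash\big(\mathcal T(x,y)\cap(N\rtimes W_k)\big)\longrightarrow\{(\nu,w)\in W^{aff}\rtimes W_k:\ \nu w_G(x)=y\}.$$

The element $\gamma$ acts on $\hat T^\theta$ by the linear part of $\nu w_G$, which sends $C-x$ to $\nu(C)-y$. Thus
$$\gamma B(x,C)\gamma^{-1}=B(y,\nu(C)).$$
So $\gamma$ is adapted if and only if $\nu(C)=C$, that is, $\nu\in\Omega$. Together with (2), this defines the bijection $\varphi$.

Finally, a product of adapted elements is adapted. The pairs $\varphi(\gamma'\gamma)$ and $\varphi(\gamma')\varphi(\gamma)$ then have the same image in $W^\theta\rtimes W_k$, and both send $x$ to $z$. Hence they are equal. $\square$

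## 7. The classification for $\hat G$ adjoint

For $x\in\bar C$, the map $\varphi$ is a homomorphism from the centralizer $\mathcal T(x,x)$ onto the stabilizer of $x$ in $\Omega\rtimes W_k$. Its kernel is $\hat G_x$. For $(\omega_\star,x)\in\underline{Endo}$, put
$$\mathcal G'(\omega_\star,x)=\varphi^{-1}\big(\{(\omega_\star(w),w):w\in W_k\}\big).$$
Explicitly, this group is generated by $\hat G_x$ and the elements $(g,w)$ that commute with $\tilde s_x$ and for which $g\in N$ represents the linear part of $\omega_\star(w)$. It is thus the group defined in [W], §9, for the choice $s=\varepsilon(x)$.

**Theorem.** *(i) The map $(\omega_\star,x)\mapsto(\mathcal G'(\omega_\star,x),\tilde s_x)$ induces a bijection from $Endo$ onto the set of equivalence classes of $s$-unitary pre-data.*

*(ii) This bijection maps $Endo_{ell}$ onto the set of classes of elliptic pre-data.*

*Proof.* The group $W^{aff}$ is transitive on alcoves. By 6(1) with $w=1$, every $s$-unitary pre-datum is therefore equivalent to one with $\tilde s=\tilde s_x$ and $x\in\bar C$.

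Fix such an $x$. Consider the subgroups $\mathcal G'\subset\mathcal T(x,x)$ which map onto $W_k$ with kernel $\hat G_x$. By the proposition, they are the inverse images under $\varphi$ of the graphs of the cocycles $\omega_\star:W_k\to\Omega$ such that $\omega_\star(w)w_G(x)=x$ for all $w$. We claim:

(1) The projection $\mathcal G'\to W_k$ has a continuous homomorphic section if and only if $\omega_\star$ is continuous.

Let $w\mapsto(g(w),w)$ be such a section. For $w$ near $1$ we have $w_G=1$. Then $g(w)$ is an element of $Z_{\hat G}(\tilde s_x)$ near $1$, so it lies in $\hat G_x$. Hence $(1,w)\in\mathcal G'$, which gives $\omega_\star(w)=1$. A cocycle that is trivial near $1$ is continuous.

Conversely, suppose that $\omega_\star$ and $\sigma\mapsto\sigma_G$ factor through a finite quotient $\mathrm{Gal}(k'/k)$. Choose adapted elements $\gamma_w=(g(w),w)\in\mathcal G'$, with $g(w)$ depending only on the image of $w$ in this quotient. By 6(2), the elements $\gamma_w\gamma_{w'}\gamma_{ww'}^{-1}$ lie in $\hat T^\theta$. They form a $2$-cocycle of $\mathrm{Gal}(k'/k)$, for the action by the linear parts of the $\sigma_\star$. By 3(4), this is the coboundary of a continuous map $t:W_k\to\hat T^\theta$. Then $w\mapsto t(w)^{-1}\gamma_w$ is the required section. This proves (1).

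So the pre-data with semisimple element $\tilde s_x$ are exactly those attached to the pairs $(\omega_\star,x)\in\underline{Endo}$.

Now take two pairs, with groups $\mathcal G'_1$ and $\mathcal G'_2$. By the proposition, $\varphi$ maps $\hat G\cap\mathcal T(x_1,x_2)$ onto the set of $\omega\in\Omega$ with $\omega(x_1)=x_2$. If $\varphi(g)=\omega$, then $\varphi(g\mathcal G'_1g^{-1})=\omega\varphi(\mathcal G'_1)\omega^{-1}$. Thus $g\mathcal G'_1g^{-1}=\mathcal G'_2$ if and only if $\omega\sigma_{\star,1}\omega^{-1}=\sigma_{\star,2}$ for all $\sigma$. This proves (i).

For (ii), the lemma of Section 4 reduces us to comparing the two notions of ellipticity for a pair $(\omega_\star,x)$. Let $V\subset\mathbf A$ be the common kernel of the roots in $\Sigma(x)$. Then $\mathrm{Lie}(Z(\hat G_x))=V\otimes\mathbb C$, and $\mathcal G'$ acts on this space by the linear parts of the $\sigma_\star$. The pre-datum is elliptic if and only if $V^{\Gamma_k}=0$.

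The space $x+V$ is the intersection of the walls through $x$. Since $\bar C$ lies on one side of each of these walls, each of them contains the smallest face of $\bar C$ containing $x$. Among them are the walls $\lambda_b=0$ for $b\in S(x)$, which cut out the affine span of that face. So these equations define $x+V$. The linear parts of the remaining $\lambda_b$ give an equivariant exact sequence
$$0\to V\to\mathbb R^{\Delta_a-S(x)}\to\mathbb R^J\to0.$$
The last map sums the coordinates over each $\Delta_{a,j}-S(x)$, and it is onto because these sets are nonempty. The action factors through a finite group, so taking invariants gives
$$\dim V^{\Gamma_k}=|(\Delta_a-S(x))/\Gamma_k|-|J/\Gamma_k|.$$
This proves (ii). $\square$

## 8. A group of components

The rest of the paper is independent of Sections 3–7, and $\hat G$ is again any semisimple group. We use Steinberg's connectedness theorem ([St], Theorem 8.1): the fixed group of a semisimple automorphism of a simply connected semisimple group is connected.

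Fix a semisimple element $\tilde s\in\hat G\theta$, and let $\tau$ be the automorphism of $\hat G$ that it induces. Let $\mathcal A$ be the centralizer of $\tau$ in $\mathrm{Aut}(\hat G)$. Put
$$\mathcal S=\{g\in\hat G:\mathrm{Int}(g)\in\mathcal A\}=\{g\in\hat G:g\tau(g)^{-1}\in Z(\hat G)\}.$$
Since $Z(\hat G)$ is finite, $\mathcal S^0=\hat G'$. The group $\mathcal A$ acts on the finite group $M=\mathcal S/\hat G'$.

**Lemma.** *Suppose that $\hat G$ is almost simple, or that $\hat G$ is adjoint and $|J|=1$. Then $M$ is abelian, and the image of $\mathcal A$ in $\mathrm{Aut}(M)$ has order dividing $6$.*

*Proof.* Let $Z_{sc}$ be the centre of the simply connected cover of $\hat G$. The automorphism $\tau$ lifts to this cover and acts on $Z_{sc}$ as $\theta$ does.

Suppose that $\hat G$ is adjoint. For $g\in\mathcal S$, choose a lift $\dot g$ in the cover. Then $g\mapsto\dot g\tau(\dot g)^{-1}$ defines a homomorphism $\mathcal S\to Z_{sc}/(1-\theta)Z_{sc}$. Its kernel has finite index and consists of the elements with a $\tau$-fixed lift. By Steinberg's theorem it is connected, so it equals $\hat G'$. Hence

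(1) $M$ embeds in the abelian group $Z_{sc}/(1-\theta)Z_{sc}$.

Suppose that $\hat G$ is almost simple. Then $M$ maps onto its analogue $M_{ad}$ for the adjoint group. The kernel is the image of $Z(\hat G)$, so it is central.

- If $\theta=1$, then $\hat G'$ contains a maximal torus of $\hat G$, and hence $Z(\hat G)$. So $M=M_{ad}$ is abelian.
- If $\theta\ne1$, then $Z_{sc}/(1-\theta)Z_{sc}$ is cyclic. Indeed, $Z_{sc}$ is itself cyclic except in type $D_{2n}$, where it is $(\mathbb Z/2)^2$ and $\theta$ acts on it nontrivially. By (1), $M$ is a central extension of a cyclic group, so it is abelian.

The inner automorphisms in $\mathcal A$ come from $\mathcal S$, so they act trivially on the abelian group $M$. Thus $\mathcal A$ acts through a subgroup of $H$, the centralizer of $\theta$ in the automorphism group of the Dynkin diagram. The automorphism group of a connected diagram has order dividing $6$. This settles the almost simple case.

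In the adjoint case, $\tau\in\mathcal A$ also acts trivially on $M$, so the action factors through a subgroup of $H/\langle\theta\rangle$. Let $H_0$ be the stabilizer in $H$ of one component of the diagram. Since $\theta$ permutes the components transitively, $H=H_0\langle\theta\rangle$, and $H_0$ acts faithfully on the chosen component. Hence $|H/\langle\theta\rangle|$ divides $|H_0|$, which divides $6$. $\square$

## 9. Equivalence almost everywhere

**Theorem.** *Let $k$ be a number field, and let $\hat G$ be adjoint or almost simple. Two pre-data whose localizations are equivalent at almost every place are equivalent.*

*Proof.* Equivalence at one place shows that $\tilde s_1$ and $\tilde s_2$ are conjugate modulo $Z(\hat G)$. After replacing one pre-datum by an equivalent one, we may assume that $\tilde s_1=\tilde s_2=\tilde s$. We use the notation of Section 8.

Choose continuous homomorphic sections $\xi_i:W_k\to\mathcal G'_i$. Each $\xi_i(w)$ acts on $\hat G$ by an element of $\mathcal A$. So $W_k$ acts on $M$ through $\xi_1$, and $\xi_2(w)\xi_1(w)^{-1}$ lies in $\mathcal S$. The images $c(w)\in M$ of these elements form a continuous cocycle.

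Any equivalence between the two pre-data is given by an element $g\in\mathcal S$. If $m$ is the image of $g$ in $M$, then $g\mathcal G'_1g^{-1}=\mathcal G'_2$ means that $c(w)=m\,w(m)^{-1}$ for all $w$. Thus, for any semisimple $\hat G$:

(1) The pre-data are equivalent if and only if $c$ is a coboundary. The same holds over each $k_v$.

Choose a finite quotient $Q=\mathrm{Gal}(k'/k)$ through which $c$ and the actions on $M$ and $J$ factor. By Chebotarev's theorem, every cyclic subgroup of $Q$ is conjugate to the decomposition group at infinitely many places. Conjugating a subgroup does not affect whether $c$ is a coboundary on it. So the hypothesis and (1) give:

(2) The cocycle $c$ is a coboundary on every cyclic subgroup of $Q$.

Write $\hat G=\prod_{j\in J}\hat G_j$, with a single factor in the almost simple case. Correspondingly $M=\prod_jM_j$, and $Q$ permutes the factors. Let $Q_j$ be the stabilizer of $j$. By the lemma applied to $\hat G_j$, the group $M_j$ is abelian and the image $\bar Q_j$ of $Q_j$ in $\mathrm{Aut}(M_j)$ has order dividing $6$. By Shapiro's lemma, restriction and projection give an injection
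$$H^1(Q,M)\hookrightarrow\prod_jH^1(Q_j,M_j).$$
It remains to show that each component $c_j:Q_j\to M_j$ is a coboundary.

By (2), $c_j$ is trivial on every element that acts trivially on $M_j$. It therefore descends to a cocycle of $\bar Q_j$, which is still a coboundary on every cyclic subgroup. The Sylow subgroups of $\bar Q_j$ are cyclic. By restriction and corestriction, the class of this cocycle is killed by the index of each of them, so it is zero. $\square$

**Remark.** If $\theta=1$ and $\hat G$ is any connected reductive group, then $Z(\hat G)\subset\hat G'$. Equivalence, local or global, can therefore be tested in the adjoint group. So the theorem also gives Proposition 1 of [LW] for number fields.

## 10. An example

In [W], §15, the local-global statement is shown to fail for a torus. Assertion 9(1) shows that it can also fail for a semisimple group.

We use the classical Grunwald–Wang example $k=\mathbb Q(\sqrt7)$. In a field of characteristic zero, $16$ is an eighth power exactly when one of $-1,2,-2$ is a square. This holds in every completion of $k$, but not in $k$. So $16$ defines a cocycle $c:\Gamma_k\to\mu_8$ which is a coboundary at every place, but not globally.

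Let $Q=\mathrm{Gal}(k(\mu_8)/k)$ act on $\prod_{q\in Q}SL_8(\mathbb C)$ by permuting the factors. The centre is isomorphic to $(\mathbb Z/8)[Q]$, which maps onto the Galois module $\mu_8$. Dividing by the kernel gives a semisimple group $\hat H$ with $Z(\hat H)\simeq\mu_8$.

Let $\hat G=\hat H\times\hat H$, let $\theta$ exchange the factors, and take $\tilde s=\theta$. Then $\hat G'$ is the diagonal and $M\simeq\mu_8$. The groups
$$\mathcal G'_1=\{((h,h),w)\},\qquad\mathcal G'_2=\{((c(w)h,h),w)\}\qquad(h\in\hat H,\ w\in W_k)$$
define elliptic pre-data which differ by the cocycle $c$. By 9(1), they are equivalent at every place and inequivalent over $k$.
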